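\documentclass[a4paper,oneside]{scrartcl}

\usepackage[english]{babel}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RC}{\mathrm{RC}(\mathbb{R}^n)}
\newcommand{\RCb}{\mathrm{RC}_b(\mathbb{R}^n)}
\newcommand{\Pb}{\mathrm{P}_b(\mathbb{R}^n)}
\newcommand{\Bc}{\mathcal{B}c}
\newcommand{\Cc}{\mathcal{C}c}
\newcommand{\Bci}{\mathcal{B}c^\circ}
\newcommand{\Cci}{\mathcal{C}c^\circ}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Highly Undecidable Theories of Connected Regions in Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
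\maketitle

\begin{abstract}
Region-based logics of space describe regular closed subsets of $\R^n$ by means of Boolean operations, a \emph{contact} relation and a \emph{connectedness} predicate. Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev (2011, 2013) proved that the quantifier-free languages $\Bc$, $\Cc$ and $\Cci$ of this kind are undecidable in the plane and over polyhedra. They left open whether these languages are decidable over arbitrary regular closed sets in dimension three and above. We show that for every $n\geq 2$ all three satisfiability problems are $\Sigma^1_1$-complete. In the plane this also determines the exact degree, which was unknown. We then restrict the regions, and prove undecidability over every Boolean algebra of regions that contains the bounded polyhedra. The upper bounds for $\Bc$ and $\Cc$ come from a result on expressivity: every satisfiable formula has a locally polyhedral model, and a polyhedral one if it is satisfiable by bounded regions.
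\end{abstract}

\section{Introduction}

Which descriptions of a spatial arrangement can be tested for consistency by an algorithm? In qualitative spatial reasoning this question is asked for languages whose variables denote \emph{regions}, that is, regular closed subsets of $\R^n$. Regions form a Boolean algebra, and two regions are in \emph{contact} when they share a point. The best known formalism of this type is the region connection calculus \cite{RCC}. First-order theories of regions are usually undecidable \cite{Grz}, so attention has centred on quantifier-free languages. With Boolean operations and contact alone, satisfiability in $\R^n$ is decidable \cite{WZ}, but one cannot say that a region consists of one piece. Adding a predicate $c$ for connectedness gives the language $\Cc$, and adding a predicate $c^\circ$ for having a connected interior gives $\Cci$. Their fragments without contact are called $\Bc$ and $\Bci$.

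Over arbitrary topological spaces these languages are decidable; see \cite{PH,KPWZ,KNPZ13}. Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev \cite{KNPZ11,KNPZ13} studied them over Euclidean spaces. They proved that all four are $\Sigma^0_1$-hard over the regions of the plane, and that $\Bc$, $\Cc$ and $\Cci$ are undecidable over polyhedra in every dimension $n\geq 2$. Over the regions of $\R^n$ with $n\geq3$, on the other hand, they found that $\Bci$ is NP-complete. They left the following question open: \emph{are $\Bc$, $\Cc$ and $\Cci$ decidable over the regions of\, $\R^n$ for $n\geq 3$?} Their planar argument relies on curves separating the plane, and their polyhedral argument relies on regions having finitely many components. Neither property is available here. To our knowledge, the best lower bound has remained ExpTime-hardness, and no matching upper bound has been known in the plane.

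In this article we prove that for every $n\geq 2$, satisfiability of $\Bc$, $\Cc$ and $\Cci$ over the regions of $\R^n$ is $\Sigma^1_1$-complete. The answer to the question is therefore negative, and neither the satisfiable nor the valid formulae form an arithmetical set. For $\Cc$ and $\Cci$, four occurrences of the connectedness predicate suffice. We also treat restricted classes of regions. All three languages are $\Sigma^0_1$-hard over every Boolean algebra of regions containing the bounded polyhedra. Over bounded regions and their complements, $\Bc$ and $\Cc$ are $\Sigma^0_1$-complete.

The plan of the proof comes from the work of Kuusisto, Meyers and Virtema \cite{KMV} on affine geometry with unary predicates. There, predicates mark two discrete sequences, and the ambient geometry turns the lines through these sequences into a grid. The resulting structure is called a \emph{Cartesian frame}. Completeness of the reals keeps the grid standard, a recurrence problem gives high undecidability, and finite frames deal with restricted predicates. Our languages have neither lines nor quantifiers. We replace each family of lines by a cyclic colouring of space, and simple connectedness of $\R^n$ turns the colours into integer coordinates. A cell of this grid may have many components that carry different information, so we cannot simply place a tile on it. We use automata that depend on the coordinates alone.

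Several other ingredients have earlier sources. Cyclic colourings, the use of connectedness to force a successor, and the idea of expressing non-contact by splitting two regions and enclosing the parts in connected sets all occur in \cite{KNPZ11,KNPZ13}. Studying separation by lifting maps to the circle goes back to Eilenberg \cite{Eil}. The periodic graphs of Section \ref{main} are derived graphs of voltage graphs \cite{GT}, and the coding of counters by prime powers is Minsky's \cite{Minsky}. For recent work on logics of connectedness over general classes of metric spaces, see \cite{GF,HS}.

We also examine how far $\Cc$ can distinguish arbitrary regions from polyhedra. It is known that $\Cc$ can force a region to have infinitely many components \cite{KNPZ13}. We show that this can be forced only at infinity: every satisfiable formula has a model that is polyhedral in each bounded part of space. A related planar result, for a language without Boolean operations, is proved in \cite{KPZ}.

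Section \ref{prelim} fixes the definitions and introduces the automata. Section \ref{expr} contains the results on expressivity and the upper bounds. Section \ref{main} proves $\Sigma^1_1$-hardness, and Section \ref{restricted} adapts the argument to restricted classes of regions.

\section{Preliminaries}\label{prelim}

\subsection{Regions}

Throughout, $n\geq 2$ is a fixed integer. A \emph{region} is a subset of $\R^n$ that is the closure of its interior. The closure of any open set is a region. The regions form a Boolean algebra $\RC$, ordered by inclusion, in which
\[
r+s=r\cup s,\qquad r\cdot s=\overline{(r\cap s)^\circ},\qquad -r=\overline{\R^n\setminus r}.
\]
A \emph{region algebra} is a Boolean subalgebra of $\RC$. The bounded regions and their complements form a region algebra $\RCb$. A \emph{bounded polyhedron} is a finite union of $n$-simplices. The bounded polyhedra and their complements form a region algebra $\Pb$.

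A family of subsets of $\R^n$ is \emph{locally finite} if each point has a neighbourhood meeting only finitely many members. By the Heine--Borel theorem, each bounded set then meets only finitely many members. A \emph{mosaic} is a locally finite cover of $\R^n$ by $n$-simplices with rational vertices and pairwise disjoint interiors. The unions of subfamilies of a mosaic are regions, and the Boolean operations on them correspond to the set operations on subfamilies.

\begin{lemma}\label{nerve}
Let $(X_i)_{i\in I}$ be a locally finite family of nonempty closed sets. Its \emph{intersection graph} joins $i$ and $j$ when $X_i\cap X_j\neq\emptyset$. If\, $\bigcup_i X_i$ is connected, then so is this graph. The converse holds if every $X_i$ is connected.
\end{lemma}
\begin{proof}
Every subfamily has a closed union. A partition of $I$ into two nonempty parts with no edge between them would thus split $\bigcup_iX_i$ into two disjoint nonempty closed sets. The converse is immediate.
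\end{proof}

\subsection{Logics}

\emph{Terms} are built from variables and the constants $0,1$ using $+$, $\cdot$ and $-$. The formulae of $\Cc$ are the Boolean combinations of the atomic formulae
\[
\tau=\tau',\qquad C(\tau,\tau'),\qquad c(\tau).
\]
Here $C(\tau,\tau')$ says that the two regions intersect, and $c(\tau)$ says that the region is connected. In $\Cci$ the predicate $c$ is replaced by $c^\circ$, which says that the interior of the region is connected. Note that $c^\circ(\tau)$ implies $c(\tau)$. Omitting $C$ gives $\Bc$ and $\Bci$. We abbreviate $\tau+\tau'=\tau'$ by $\tau\leq\tau'$, and we use the same symbol for a term and its value.

For a language $\LL$ and a region algebra $\mathcal F$, let $\Sat(\LL,\mathcal F)$ be the set of $\LL$-formulae that are true under some assignment with values in $\mathcal F$. Hardness always refers to computable many-one reductions.

\subsection{Counter machines and rook automata}

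A \emph{counter machine} has two counters ranging over $\mathbb N$ and a finite list of instructions numbered from $1$. There are four kinds of instruction:
\begin{enumerate}
\item increment a counter and go to $j'$;
\item if a counter is zero, go to $j'$, and otherwise decrement it and go to $j''$;
\item go to $j'$ or to $j''$;
\item halt.
\end{enumerate}
A computation begins at instruction $1$ with both counters zero. It is \emph{recurring} if it visits instruction $1$ infinitely often.

\begin{theorem}[\cite{Minsky}]\label{halting}
The set of counter machines that have a halting computation is $\Sigma^0_1$-complete.
\end{theorem}

\begin{theorem}[\cite{AH}, following \cite{HPS}]\label{recurring}
The set of counter machines that have a recurring computation is $\Sigma^1_1$-hard.
\end{theorem}

We regard $\Z^4=\Z^2\times\Z^2$ as a board whose rows and columns are the cosets of
\[
H_0=\Z^2\times\{0\}^2\qquad\text{and}\qquad H_1=\{0\}^2\times\Z^2 .
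\]

\begin{definition}
A \emph{rook automaton} consists of
\begin{enumerate}
\item a finite set $Q$ of states, partitioned into $Q_0$ and $Q_1$;
\item a transition relation ${\to}\subseteq(Q_0\times Q_1)\cup(Q_1\times Q_0)$;
\item an initial state, and a set of final states, which have no outgoing transitions;
\item for each $q\in Q$, a coset $L_q\subseteq\Z^4$, given by a vector $a_q\in L_q$ and a finite list of generators of the subgroup $L_q-a_q$.
\end{enumerate}
A \emph{run} is a sequence $(q_0,p_0),(q_1,p_1),\dots$ such that $q_0$ is the initial state, $p_t\in L_{q_t}$, $q_t\to q_{t+1}$, and $p_{t+1}-p_t\in H_e$ when $q_t\in Q_e$. It is \emph{successful} if it is infinite or ends in a final state.
\end{definition}

\begin{lemma}\label{rook}
From a counter machine $M$ one can compute rook automata $\A_M$ and $\A'_M$ with the following properties.
\begin{enumerate}
\item $\A_M$ has a successful run iff $M$ has a recurring computation.
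\item $\A'_M$ has no infinite run. It has a successful run iff $M$ has a halting computation.
\end{enumerate}
\end{lemma}
\begin{proof}
Code the counter values $k_1,k_2$ by $x=2^{k_1}3^{k_2}$. We replace each instruction $j$ by finitely many \emph{moves}. A move $\mu$ has source $j$, a target instruction, and a coset $R_\mu\subseteq\Z^2$ that relates the old code to the new one. Let $\pi\in\{2,3\}$ be the prime of the counter involved.
\begin{itemize}
\item An increment gives one move, with $R_\mu=\{(x,\pi x)\mid x\in\Z\}$.
\item A test gives a move to $j''$ with $R_\mu=\{(\pi x,x)\mid x\in\Z\}$. For each $0<a<\pi$ it also gives a move to $j'$ with $R_\mu=\{(x,x)\mid x\in a+\pi\Z\}$.
\item A choice gives two moves, with $R_\mu=\{(x,x)\mid x\in\Z\}$.
\end{itemize}
Add a \emph{start move} with no source, target $1$ and $R_\mu=\Z\times\{1\}$.

Some moves, always including the start move, will be declared \emph{renewing}. Put $R'_\mu=\Z\times(1+3\Z)$ if $\mu$ is renewing, and $R'_\mu=\{(2y,y)\mid y\in\Z\}$ otherwise. Let $Q_e$ consist of the pairs $(\mu,e)$, and let $(\mu,e)\to(\mu',1-e)$ when the target of $\mu$ is the source of $\mu'$. The initial state is the start move paired with $0$. Define
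\begin{align*}
L_{(\mu,0)}&=\{(x,y,x',y')\mid (x,x')\in R_\mu,\ (y,y')\in R'_\mu\},\\
L_{(\mu,1)}&=\{(x',y',x,y)\mid (x,x')\in R_\mu,\ (y,y')\in R'_\mu\}.
\end{align*}
Each step of a run keeps the pair $(x',y')$ and overwrites the pair $(x,y)$. A run therefore amounts to a sequence of consecutive moves $\mu_0,\mu_1,\dots$, beginning with the start move, and integers $x_t,y_t$ with $(x_t,x_{t+1})\in R_{\mu_t}$ and $(y_t,y_{t+1})\in R'_{\mu_t}$.

The conditions on the $x_t$ say exactly that the moves follow a computation of $M$. The conditions on the $y_t$ give $y_t\neq0$ for $t\geq1$. A nonzero integer can be halved only finitely often, so an infinite run contains infinitely many renewing moves. Conversely, if a sequence of moves is finite or contains infinitely many renewing moves, then suitable $y_t$ exist: at each renewing move choose a sufficiently large power of $4$.

For $\A_M$, let the renewing moves be those with target $1$, and let no state be final. For $\A'_M$, let only the start move be renewing, and let $(\mu,e)$ be final when the target of $\mu$ is a halt instruction.
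\end{proof}

\section{Expressivity of contact and connectedness over $\RC$}\label{expr}

This section has two aims. We first show that $\Cc$ cannot distinguish arbitrary regions from locally polyhedral ones, and deduce the upper bounds. We then show that non-contact is existentially definable in $\Bc$.

\begin{theorem}\label{taming}
Every formula in $\Sat(\Cc,\RC)$ is satisfied by an assignment whose values are unions of members of a single mosaic. Every formula in $\Sat(\Cc,\RCb)$ is satisfied by bounded polyhedra with rational vertices and their complements.
\end{theorem}
\begin{proof}
Fix a satisfying assignment. We may assume that the formula is a conjunction of literals. If $\neg c(\tau)$ is one of them, then $\tau$ is the union of two disjoint nonempty closed sets $s,s'$, and these are regions. If $\tau\in\RCb$, then also $s,s'\in\RCb$, since the exterior of a ball is connected. Using new variables, replace the literal by
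\[
\tau=s+s'\ \wedge\ s\neq0\ \wedge\ s'\neq0\ \wedge\ \neg C(s,s').
\]
Thus we may assume that $c$ occurs only positively. Let $a_1,\dots,a_m$ be the atoms of the finite Boolean algebra generated by the values of the variables.

For $\xi\in\R^n$, let $U_\xi$ be the complement of the union of those atoms that do not contain $\xi$. This is an open neighbourhood of $\xi$, and any two atoms that meet it are in contact. Start with a locally finite rational triangulation of $\R^n$. It has a generalised barycentric subdivision $\mathcal T$ in which the closed star of each vertex lies in some $U_\xi$ \cite[Theorem 16.4]{Munkres}. This subdivision is again rational and locally finite. Two simplices of $\mathcal T$ that intersect have a common vertex, so
\begin{equation}\label{fine}
\text{if $a_i$ and $a_j$ meet simplices of $\mathcal T$ that intersect, then $a_i\cap a_j\neq\emptyset$.}
\end{equation}

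We claim that for each $k\geq1$, a rational $n$-simplex $\Delta$ can be divided into $k$ connected rational polyhedra with disjoint interiors, each containing all vertices of $\Delta$. An $n$-simplex of the barycentric subdivision of $\Delta$ has the form $[o,v,u_1,\dots,u_{n-1}]$, where $o$ is the barycentre of $\Delta$ and $v$ is a vertex of $\Delta$. Let $z_0,\dots,z_k$ be equally spaced points on the segment from $z_0=(o+v)/2$ to $z_k=u_1$. This simplex is divided into the $k$ sets
\[
[o,z_{j-1},z_j,u_2,\dots,u_{n-1}]\ \cup\ [v,z_{j-1},z_j,u_2,\dots,u_{n-1}],\qquad 1\leq j\leq k.
\]
Each of them is connected and contains $o$ and $v$. For each $j$, take the union of the $j$th sets over the whole barycentric subdivision. This proves the claim.

Divide each $n$-simplex $\Delta$ of $\mathcal T$ in this way, with one piece $P(\Delta,i)$ for each atom $a_i$ that meets $\Delta$. All the small simplices used form a mosaic. Put $a'_i=\bigcup_\Delta P(\Delta,i)$. These regions are nonempty, have disjoint interiors and cover $\R^n$. Hence $a_i\mapsto a_i'$ extends to an embedding $\tau\mapsto\tau'$ of Boolean algebras, which preserves equations and their negations.

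If $a_i$ and $a_j$ share a point of $\Delta$, then $a_i'$ and $a_j'$ share the vertices of $\Delta$. Conversely, if $a_i'$ and $a'_j$ intersect, then $a_i$ and $a_j$ intersect by \eqref{fine}. So contact and non-contact are preserved.

Suppose that $\tau$ is connected. Apply Lemma \ref{nerve} to the nonempty sets $\tau\cap\Delta$. It shows that any two $n$-simplices meeting $\tau$ are linked by a chain of such simplices in which consecutive members share a vertex. Now $\tau'$ is the union of pieces $P(\Delta,i)$ with $\Delta$ meeting $\tau$, and it includes at least one piece of each such $\Delta$. Every piece is connected and contains the vertices of its simplex, so $\tau'$ is connected. The new assignment thus satisfies the formula.

Finally, suppose that the original values lie in $\RCb$. Then all atoms but one are bounded. A bounded atom $a_i$ meets only finitely many simplices, so $a_i'$ is a bounded rational polyhedron. The remaining region $a'_i$ is the complement of the sum of these polyhedra.
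\end{proof}

\begin{corollary}\label{upper}
The set\, $\Sat(\Cc,\RC)$ is $\Sigma^1_1$. The set\, $\Sat(\Cc,\RCb)$ equals $\Sat(\Cc,\Pb)$ and is $\Sigma^0_1$.
\end{corollary}
\begin{proof}
Being a mosaic is an arithmetical property of a sequence of rational simplices. Given a mosaic and a subfamily for each variable, each term corresponds to a subfamily. Equality and contact are then arithmetical conditions, and so is connectedness, by Lemma \ref{nerve}. Theorem \ref{taming} gives the first claim.

Given finitely many bounded rational polyhedra, the hyperplanes through their facets cut $\R^n$ into finitely many closed convex cells. Each term denotes a union of cells, so the truth of a formula can be decided from their intersection graph. Enumerating such assignments gives the second claim.
\end{proof}

\begin{proposition}\label{upperinterior}
The set\, $\Sat(\Cci,\RC)$ is $\Sigma^1_1$.
\end{proposition}
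\begin{proof}
Let $B,B'$ range over rational open balls. A set of such balls codes the closure of its union, and every region has a code. By induction on $\tau$, the relation ``$B$ meets $\tau$'' is arithmetical in the codes of the variables. Indeed, $B$ meets a coded region iff it meets a ball of the code; it meets $\tau+\tau'$ iff it meets one of the summands; and it meets $-\tau$ iff some $B'\subseteq B$ misses $\tau$. Products are handled by De Morgan's law.

Two regions are equal iff they meet the same balls. They are in contact iff some bounded set contains arbitrarily small balls meeting both. Finally, $B\subseteq\tau^\circ$ iff $B$ misses $-\tau$, and $\tau^\circ$ is connected iff any two such balls are linked by a finite chain of such balls. Truth under a coded assignment is therefore arithmetical.
\end{proof}

We now define three $\Bc$-formulae. Each occurrence of one of them is understood to use its own auxiliary variables.
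\begin{align*}
\theta_0(r,s)&:=\ r\leq u\ \wedge\ s\leq v\ \wedge\ c(u)\ \wedge\ c(v)\ \wedge\ \neg c(u+v),\\
\theta_1(r,s)&:=\ r=\sum_{i<3}r_i\ \wedge\ s=\sum_{j<3}s_j\ \wedge\ \bigwedge_{i,j}\theta_0(r_i,s_j),\\
\mathit{apart}(r,s)&:=\ r=\sum_{i<3^n}r_i\ \wedge\ s=\sum_{j<3^n}s_j\ \wedge\ \bigwedge_{i,j}\theta_1(r_i,s_j).
\end{align*}

\begin{theorem}\label{apart}
Two regions $r,s$ are disjoint iff\, $\mathit{apart}(r,s)$ holds for some values of the auxiliary variables. If $r,s\in\RCb$, then these values can be chosen in $\RCb$.
\end{theorem}
\begin{proof}
Two intersecting connected sets have a connected union. Hence each of the three formulae implies $r\cap s=\emptyset$.

For the converse, call a pair $(r,s)$ \emph{enclosed} if there are disjoint nonempty closed connected sets $U\supseteq r$ and $V\supseteq s$. Choose open neighbourhoods of $U$ and $V$ with disjoint closures. Let $u$ and $v$ be the closures of their components containing $U$ and $V$. These regions satisfy $\theta_0(r,s)$. If each of $U,V$ is bounded or has bounded complement, we can arrange that $u,v\in\RCb$. An enclosed pair also satisfies $\theta_1$, since summands may be repeated.

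Next suppose that $r$ and $s$ are disjoint and lie in a common translate of a coordinate orthant. We show that $\theta_1(r,s)$ can be satisfied. In suitable affine coordinates $(t,y)\in\R\times\R^{n-1}$, the orthant is contained in the set where $0\leq y_i\leq t$ for all $i$. After applying the homeomorphism $(t,y)\mapsto(t,y/(1+|t|))$, we may thus assume that
\[
r,s\subseteq\R\times D,\qquad D=[0,1]^{n-1}.
\]
For a compact interval $I$, let $r[I]$ and $s[I]$ be the projections to $D$ of $r\cap(I\times D)$ and $s\cap(I\times D)$. In any bounded part of the cylinder, $r$ and $s$ are a positive distance apart. So there is an increasing sequence $(t_k)_{k\in\Z}$, unbounded in both directions, such that
\[
r[I_k]\cap s[I_k]=\emptyset,\qquad\text{where } I_k=[t_{k+1},t_{k+3}].
\]
Let $Z_i$ be the union of the slabs $[t_k,t_{k+1}]\times\R^{n-1}$ with $k\equiv i\pmod 3$. Put $r_i=r\cdot Z_i$ and $s_j=s\cdot Z_j$.

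Fix $i$ and $j$, and let $k$ range over a residue class modulo $3$ that contains neither of them. Then $r_i$ and $s_j$ lie in $\bigcup_k I_k\times D$. Choose $t_k<\alpha_k<\beta_k<t_{k+1}$. Let $D_U=[-1,1]\times[0,1]^{n-2}$ and $D_V=[0,2]\times[0,1]^{n-2}$, and define
\begin{align*}
U&=\bigl(\R\times\{(-1,0,\dots,0)\}\bigr)\ \cup\ \bigcup_k\bigl(\{\alpha_k\}\times D_U\bigr)\ \cup\ \bigcup_k\bigl([t_{k+1},\alpha_{k+3}]\times r[I_k]\bigr),\\
V&=\bigl(\R\times\{(2,0,\dots,0)\}\bigr)\ \cup\ \bigcup_k\bigl(\{\beta_k\}\times D_V\bigr)\ \cup\ \bigcup_k\bigl([\beta_k,t_{k+3}]\times s[I_k]\bigr).
\end{align*}
Each of these sets consists of a line, plates attached to the line, and segments attached to the plates. So $U$ and $V$ are connected. They are closed by local finiteness, and they contain $r_i$ and $s_j$, respectively.

They are also disjoint. Neither line meets the other set. The $t$-coordinate $\beta_k$ occurs in no plate or segment of $U$, and the $t$-coordinate $\alpha_k$ occurs in no plate or segment of $V$. A segment of $U$ and a segment of $V$ can share a $t$-coordinate only if they have the same index $k$, and then their projections to $D$ differ. Thus $(r_i,s_j)$ is enclosed, and $\theta_1(r,s)$ can be satisfied. If $r$ and $s$ are bounded, we may intersect $U$ and $V$ with a large slab $|t|\leq T$ to obtain compact connected sets.

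Now let $r,s$ be arbitrary disjoint regions. Cut each coordinate axis into $(-\infty,0]$, $[0,1]$ and $[1,\infty)$. This divides $\R^n$ into $3^n$ boxes. Let $r_i$ and $s_j$ be the Boolean products of $r$ and $s$ with these boxes. If boxes $i$ and $j$ are disjoint, they enclose $(r_i,s_j)$. If they intersect, they lie in a common translate of an orthant. In both cases $\theta_1(r_i,s_j)$ can be satisfied.

If $r,s\in\RCb$, then one of them, say $s$, is bounded. Choose closed cubes $K,K'$ with $s\subseteq K\subseteq(K')^\circ$. The pair $(r\cdot K',s)$ is bounded and lies in an orthant. The pair $(r\cdot(-K'),s)$ is enclosed by $-K'$ and $K$. Use these two summands for $r$ and the single summand $s$, repeating them as necessary. All auxiliary values then lie in $\RCb$.
\end{proof}

\section{Highly undecidable theories of regular closed sets}\label{main}

Here we reduce the existence of a successful run to satisfiability over $\RC$. We first interpret the grid $\Z^4$ in a suitable family of regions. We then use connectedness to make further regions trace a run through this grid. For $p\in\R^4$, we write $\|p\|$ for the maximum norm.

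\subsection{Cartesian frames}

\begin{definition}
A \emph{Cartesian frame} is a family of regions $r_{i,a}$, where $1\leq i\leq4$ and $a\in\Z/4\Z$, that satisfies
\[
\mathit{frame}\ :=\ \bigwedge_i\Bigl(\sum_a r_{i,a}=1\ \wedge\ \neg C(r_{i,0},r_{i,2})\ \wedge\ \neg C(r_{i,1},r_{i,3})\Bigr).
\]
\end{definition}

The regions of a frame may overlap, and no regularity of their boundaries is assumed. They nevertheless determine a grid with integer coordinates.

\begin{lemma}\label{grid}
For every Cartesian frame there is a locally finite family of closed sets $(X_p)_{p\in\Z^4}$ with the following properties.
\begin{enumerate}
\item For each $\kappa\in(\Z/4\Z)^4$, the set $\bigcap_i r_{i,\kappa_i}$ is the union of the $X_p$ with $p\equiv\kappa\pmod 4$.
\item If $X_p\cap X_{p'}\neq\emptyset$, then $\|p-p'\|\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i$. Let $d_a(\xi)$ be the distance from $\xi$ to $r_{i,a}$, taken to be $1$ if that region is empty. Define a continuous complex function by
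\[
f=(d_2-d_0)+\sqrt{-1}\,(d_3-d_1).
\]
On $r_{i,0}$, $r_{i,1}$, $r_{i,2}$ and $r_{i,3}$ we have $\operatorname{Re}f>0$, $\operatorname{Im}f>0$, $\operatorname{Re}f<0$ and $\operatorname{Im}f<0$, respectively. In particular, $f$ has no zero. As $\R^n$ is simply connected, there is a continuous $h_i:\R^n\to\R$ such that $\pi h_i/2$ is an argument of $f$. By the four inequalities, each $\xi\in r_{i,a}$ satisfies $|h_i(\xi)-k|<1$ for some integer $k\equiv a\pmod 4$.

Put $h=(h_1,\dots,h_4)$ and
\[
X_p=\Bigl\{\,\xi\in\bigcap_i r_{i,\,p_i\bmod 4}\ \Bigm|\ \|h(\xi)-p\|<1\,\Bigr\}.
\]
Properties 1 and 2 follow. Replacing $<$ by $\leq$ does not change this set, so it is closed. The family is locally finite because $h$ is locally bounded.
\end{proof}

\begin{lemma}\label{makeframe}
Let $h:\R^n\to\R^4$ be continuous, and let $r_{i,a}$ be the closure of
\[
\{\,\xi\mid |h_i(\xi)-k|<3/4\text{ for some integer }k\equiv a\ (\mathrm{mod}\ 4)\,\}.
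\]
These sets form a Cartesian frame.
\end{lemma}
\begin{proof}
They are closures of open sets, and for each $i$ they cover $\R^n$. On $r_{i,a}$, the value of $h_i$ is within $3/4$ of $a+4\Z$. Hence $r_{i,a}$ and $r_{i,a+2}$ are disjoint.
\end{proof}

\subsection{Interpreting runs in a Cartesian frame}

Fix a rook automaton $\A$ with initial state $q_0$. We define a finite directed multigraph $N$ whose edges carry vectors in $\Z^4$. It has a node $b$, and nodes $\ell_q,g_q,m_q$ for each state $q$. Its edges are as follows.
\begin{enumerate}
\item An edge from $b$ to $\ell_q$ with vector $a_q$, a loop at $\ell_q$ for each given generator of $L_q-a_q$, and an edge from $\ell_q$ to $g_q$ with vector $0$.
\item For $q\in Q_e$, an edge from $g_q$ to $m_q$ with vector $0$, and a loop at $m_q$ for each of the two standard generators of $H_e$.
\item For each transition $q\to q'$, an edge from $m_q$ to $g_{q'}$ with vector $0$.
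\end{enumerate}
The undirected graph $\widetilde N$ has the vertices $(v,p)$, where $v$ is a node and $p\in\Z^4$. An edge from $v$ to $v'$ with vector $\delta$ joins $(v,p)$ to $(v',p+\delta)$ for every $p$. We say that $(v,p)$ lies \emph{over} $v$ and has \emph{position} $p$. The vertex $(g_q,p)$ will stand for the configuration $(q,p)$.

Define the following sets of nodes, where $e\in\{0,1\}$:
\begin{align*}
S&=\{b\}\cup\{\ell_q,g_q\mid q\in Q\},\\
T_e&=\{b\}\cup\{\ell_q,g_q\mid q\in Q_{1-e}\}\cup\{g_q,m_q\mid q\in Q_e\text{ is not final}\}.
\end{align*}
Connectedness over $S$ will put each configuration in its coset $L_q$. Connectedness over $T_e$ will give it a successor, because $T_e$ omits $\ell_q$ for $q\in Q_e$.

A frame registers only unit steps, so we subdivide $N$. For each edge from $v$ to $v'$ with vector $\delta$, choose $k\geq3$ and vectors $0=c_0,c_1,\dots,c_k=4\delta$ in $\Z^4$ with $\|c_{j+1}-c_j\|\leq1$. Replace the edge by a path $v,u_1,\dots,u_{k-1},v'$ with new inner vertices. The result is a simple graph $\Gamma$. Give each vertex a residue in $(\Z/4\Z)^4$ by setting $\kappa(v)=0$ for the nodes of $N$ and $\kappa(u_j)=c_j\bmod 4$.

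Let $\widetilde\Gamma$ have the vertices $(u,p)$ with $p\equiv\kappa(u)\pmod4$. Join $(u,p)$ and $(u',p')$ if $u,u'$ are adjacent in $\Gamma$ and $\|p-p'\|\leq1$. For given $(u,p)$ and adjacent $u'$, there is exactly one such $p'$. Therefore $\widetilde\Gamma$ is a subdivision of $\widetilde N$, in which the vertex $(v,p)$ of $\widetilde N$ appears as $(v,4p)$.

Take a variable $w_u$ for each vertex $u$ of $\Gamma$. For a set $Z$ of nodes, let $Z^+$ consist of $Z$ and the inner vertices of those edges of $N$ that have both ends in $Z$. Put $w_Z=\sum_{u\in Z^+}w_u$. Let $\varphi_\A$ be the conjunction of $\mathit{frame}$ and the following formulae:
\begin{align}
&w_u\leq r_{i,\kappa_i(u)}&&\text{for all $u$ and $i$},\label{f1}\\
&\neg C(w_u,w_{u'})&&\text{for all distinct non-adjacent $u,u'$},\label{f2}\\
&w_b\neq0\ \wedge\ w_{g_{q_0}}\neq0,\label{f3}\\
&c(w_b)\wedge c(w_S)\wedge c(w_{T_0})\wedge c(w_{T_1}).\label{f4}
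\end{align}
Let $\varphi_\A^\circ$ be the same formula with $c^\circ$ in place of $c$. It implies $\varphi_\A$.

\begin{lemma}\label{sound}
If $\varphi_\A$ is satisfiable in $\RC$, then $\A$ has a successful run.
\end{lemma}
\begin{proof}
Take a satisfying assignment and the sets $X_p$ of Lemma \ref{grid}. For each vertex $(u,p)$ of $\widetilde\Gamma$, put $W(u,p)=w_u\cap X_p$. These sets are closed and form a locally finite family. By \eqref{f1}, the region $w_u$ is the union of the sets $W(u,p)$.

Suppose that $W(u,p)$ meets $W(u',p')$, where the two vertices are distinct. Then $\|p-p'\|\leq1$. This excludes $u=u'$, since $p$ and $p'$ would then be congruent modulo $4$ and hence equal. By \eqref{f2}, the two vertices are adjacent in $\widetilde\Gamma$.

Call a vertex $(v,p)$ of $\widetilde N$ \emph{occupied} if $W(v,4p)\neq\emptyset$. Let $Z$ be one of $\{b\}$, $S$, $T_0$ and $T_1$. By \eqref{f4} and Lemma \ref{nerve}, any two occupied vertices over $Z$ are joined in $\widetilde\Gamma$ by a simple path whose vertices lie over $Z^+$ and have nonempty sets $W$. Such a path traverses each subdivided edge completely or not at all. We conclude that
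\begin{quote}
any two occupied vertices over $Z$ are joined in $\widetilde N$ by a simple path of occupied vertices over $Z$.
\end{quote}
There is no loop at $b$. Taking $Z=\{b\}$ and using \eqref{f3}, we see that exactly one vertex over $b$ is occupied. Translations are automorphisms of $\widetilde N$, so we may assume that this vertex is $(b,0)$.

Let $(g_q,p)$ be occupied, and take $Z=S$. A simple path of occupied vertices from $(b,0)$ to $(g_q,p)$ does not return over $b$. After its first step it therefore stays over $\{\ell_q,g_q\}$. The first step reaches position $a_q$, and each later step changes the position by an element of $L_q-a_q$. Hence $p\in L_q$.

Suppose in addition that $q\in Q_e$ is not final, and take $Z=T_e$. Follow a path of occupied vertices over $T_e$ from $(g_q,p)$ to $(b,0)$. The only neighbour of $g_q$ in $T_e$ is $m_q$. The neighbours of $m_q$ are $g_q$, $m_q$ and the nodes $g_{q'}$ with $q\to q'$. The first vertex of the path that is not over $\{g_q,m_q\}$ is thus an occupied vertex $(g_{q'},p')$ with $q\to q'$. Every step up to that vertex changes the position by an element of $H_e$, so $p'-p\in H_e$.

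By \eqref{f3}, some vertex over $g_{q_0}$ is occupied. Starting there and applying the last two paragraphs repeatedly, we obtain a run that is infinite or ends in a final state.
\end{proof}

\begin{lemma}\label{complete}
If $\A$ has a successful run, then $\varphi^\circ_\A$ is satisfiable in $\RC$.
\end{lemma}
\begin{proof}
Let $(q_t,p_t)_t$ be a successful run. Since $p_t\in L_{q_t}$, there is a walk in $\widetilde N$ from $(b,0)$ to $(g_{q_t},p_t)$ with all inner vertices over $\ell_{q_t}$. Call it the $t$th \emph{rib}. If $t$ is not the last index, there is also a walk from $(g_{q_t},p_t)$ to $(g_{q_{t+1}},p_{t+1})$ with all inner vertices over $m_{q_t}$. Call it the $t$th \emph{link}. We regard both as walks in $\widetilde\Gamma$.

We lay these walks out as a ladder of boxes, each labelled by a vertex of $\widetilde\Gamma$. Every box is the product of $[0,1]^{n-2}$ with one of the following plane rectangles.
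\begin{enumerate}
\item The \emph{base} is $J\times[-2,-1]$, with label $(b,0)$. Here $J=[0,\infty)$ if the run is infinite, and $J=[0,5t+3]$ if its last index is $t$.
\item The $t$th \emph{gate} is $[5t,5t+3]\times[0,1]$, with label $(g_{q_t},4p_t)$.
\item The rectangle $[5t+1,5t+2]\times[-1,0]$ is cut horizontally into one piece for each inner vertex of the $t$th rib. The pieces are labelled by these vertices in order, from bottom to top.
\item If the $t$th link exists, the rectangle $[5t+3,5t+5]\times[0,1]$ is cut vertically into one piece for each of its inner vertices. The pieces are labelled in order, from left to right.
\end{enumerate}
The family of boxes is locally finite, and no point lies in three boxes. If two boxes meet, their labels are adjacent in $\widetilde\Gamma$ and their intersection is $(n-1)$-dimensional. Let $w_u$ be the union of the boxes whose labels lie over $u$. Then \eqref{f2} and \eqref{f3} hold.

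The region $w_b$ is the base. The region $w_S$ consists of the base, the ribs and the gates. The region $w_{T_e}$ consists of the base, the ribs and gates with $q_t\in Q_{1-e}$, and the gates and links with $q_t\in Q_e$ not final. In the last case the $t$th link exists, because the run is successful, and it leads to a gate with $q_{t+1}\in Q_{1-e}$. So in each of the four regions, every box is joined to the base by a chain of boxes of that region. Consecutive boxes of the chain share an $(n-1)$-dimensional part of their boundaries. Hence all four interiors are connected.

It remains to supply the frame. Choose a locally finite triangulation of $\R^n$ in which every box is a subcomplex. At a vertex of the triangulation, let $h$ be the average of the positions in the labels of the one or two boxes containing it, and let $h=0$ if there is no such box. Extend $h$ affinely over each simplex. On a box with label $(u,p)$ we have $\|h-p\|\leq1/2$ at all vertices of the triangulation, and therefore everywhere. As $p\equiv\kappa(u)\pmod 4$, the frame given by Lemma \ref{makeframe} satisfies \eqref{f1}.
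\end{proof}

Let $\psi_\A$ be the $\Bc$-formula obtained from $\varphi_\A$ by replacing each conjunct $\neg C(r,s)$, including those in $\mathit{frame}$, by $\mathit{apart}(r,s)$.

\begin{theorem}\label{mainthm}
Let $n\geq2$, and let $\LL$ be one of $\Bc$, $\Cc$ and $\Cci$. Then $\Sat(\LL,\RC)$ is $\Sigma^1_1$-complete.
\end{theorem}
\begin{proof}
Membership in $\Sigma^1_1$ follows from Corollary \ref{upper} and Proposition \ref{upperinterior}. The formula $\varphi_\A^\circ$ implies $\varphi_\A$. By Lemmas \ref{sound} and \ref{complete}, each of these two formulae is therefore satisfiable in $\RC$ iff $\A$ has a successful run. By Theorem \ref{apart}, the same holds for $\psi_\A$. All three formulae are computable from $\A$. Taking $\A=\A_M$ and applying Lemma \ref{rook} and Theorem \ref{recurring} gives $\Sigma^1_1$-hardness.
\end{proof}

\begin{corollary}
For $n\geq2$, the set of formulae valid over $\RC$ is $\Pi^1_1$-complete in each of $\Bc$, $\Cc$ and $\Cci$. In particular, it is not arithmetical and has no recursive axiomatisation.
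\end{corollary}

The situation is different for $n=1$, where $\Cc$ is decidable \cite{KPWZ}.

\section{Restricted region algebras with an undecidable theory}\label{restricted}

The model built for an infinite run is unbounded. In this section we use finite runs, which need only bounded polyhedra. Lemma \ref{sound} applies to arbitrary regions, so one reduction will serve for all region algebras between these two extremes.

\begin{lemma}\label{finite}
If $\A$ has a finite successful run, then $\varphi_\A$, $\varphi^\circ_\A$ and $\psi_\A$ are satisfiable in $\Pb$.
\end{lemma}
\begin{proof}
For a finite run, the proof of Lemma \ref{complete} uses finitely many boxes, all bounded. Each $w_u$ is thus a bounded polyhedron. The piecewise affine function $h$ vanishes outside a bounded set, so the regions $r_{i,a}$ belong to $\Pb$. This assignment satisfies $\varphi^\circ_\A$ and $\varphi_\A$. By Theorem \ref{apart}, it extends to an assignment in $\RCb$ that satisfies $\psi_\A$. By Theorem \ref{taming}, $\psi_\A$ is then satisfiable in $\Pb$.
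\end{proof}

\begin{theorem}\label{restrictedthm}
Let $n\geq2$, and let $\LL$ be one of $\Bc$, $\Cc$ and $\Cci$. If a region algebra $\mathcal F$ contains $\Pb$, then $\Sat(\LL,\mathcal F)$ is $\Sigma^0_1$-hard.
\end{theorem}
\begin{proof}
Given a counter machine $M$, let $\A=\A'_M$. Let $\chi$ be whichever of $\psi_\A$, $\varphi_\A$ and $\varphi_\A^\circ$ corresponds to $\LL$. If $M$ has a halting computation, then $\A$ has a finite successful run by Lemma \ref{rook}. So $\chi$ is satisfiable in $\mathcal F$ by Lemma \ref{finite}. Conversely, if $\chi$ is satisfiable in $\mathcal F$, then $\varphi_\A$ is satisfiable in $\RC$. By Lemma \ref{sound}, $\A$ has a successful run, and hence $M$ has a halting computation. Theorem \ref{halting} completes the proof.
\end{proof}

\begin{corollary}
Let $n\geq 2$, and let $\LL$ be $\Bc$ or $\Cc$. The set\, $\Sat(\LL,\mathcal F)$ is the same for all region algebras with $\Pb\subseteq\mathcal F\subseteq\RCb$, and it is $\Sigma^0_1$-complete.
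\end{corollary}
\begin{proof}
Combine Corollary \ref{upper} with Theorem \ref{restrictedthm}.
\end{proof}

\section{Conclusions}

We have answered the question of Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev on connectedness constraints in three and more dimensions. For every $n\geq2$ and each of the languages $\Bc$, $\Cc$ and $\Cci$, the following hold.
\begin{enumerate}
\item Satisfiability over all regions of $\R^n$ is $\Sigma^1_1$-complete.
\item Satisfiability over any region algebra containing the bounded polyhedra is $\Sigma^0_1$-hard.
\end{enumerate}
The second statement covers, for example, the semialgebraic regions and the regions whose boundary has measure zero. The lower bounds pass to more expressive languages, such as those that count components \cite{PH,KPWZ}.

For $\Bc$ and $\Cc$, the gap between $\Sigma^0_1$ and $\Sigma^1_1$ is caused by unbounded regions alone. Irregular boundaries make no difference, since every satisfiable formula has a locally polyhedral model.

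That argument does not apply to $c^\circ$, because the pieces constructed in Theorem \ref{taming} need not have connected interiors. We have not determined the exact degree of $\Cci$ over bounded regions, nor that of $\Bci$ over the regions of the plane. It would also be useful to know how few occurrences of the connectedness predicate make $\Cc$ undecidable over $\RC$. Our reduction uses four.

\end{document}
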